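\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}_0}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[Powers in orbits: a short proof]{Powers in orbits of rational functions: a short proof of the theorem of Cahn, Jones, and Spear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 37P05 (primary), 11G05, 37P15 (secondary)}

\begin{document}

\begin{abstract}
Let $K$ be a finitely generated extension of $\Q$ and let $m \geq 2$. Cahn, Jones, and Spear proved that if $\phi \in K(x)$ has degree at least two and some $K$-orbit of $\phi$ contains infinitely many $m$th powers, then $\phi$ belongs to an explicit list, and two of its first few iterates agree modulo $m$th powers in $K(x)$. We give a short proof of their result in full, including the fields of definition, the numerical bounds, and the description of the times at which the orbit is an $m$th power. The list is read off from one inequality for an orbifold Euler characteristic. The relation between iterates comes from the action of $\phi$ on $K(x)^*/K(x)^{*m}$, together with an invariant differential.
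\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a subfield of $\C$, and let $\phi \in K(x)$ have degree $d \geq 2$. Write $\phi^n$ for the $n$-fold composite of $\phi$ with itself, with $\phi^0(x) = x$, and write
$$O_\phi^+(a) = \{\phi^n(a) : n \geq 0\}$$
for the orbit of $a \in \PP^1(K)$. A single unusual orbit can determine a great deal about $\phi$. Silverman \cite{silverman} proved that when $K = \Q$, an orbit can contain infinitely many integers only if $\phi^2$ is a polynomial. Two maps of degree at least two with orbits that meet in an infinite set share an iterate, by work of Ghioca, Tucker, and Zieve \cite{gtz} for polynomials and a recent preprint of Pakovich \cite{pakint} in general. Our subject is a theorem of the same kind, due to Cahn, Jones, and Spear \cite{cjs}, on orbits that contain infinitely many $m$th powers.

Fix $m \geq 2$ throughout. Let $C_n$ be the curve $\phi^n(x) = y^m$, with $\phi^n$ in lowest terms and its denominator cleared. The maps $y \mapsto \zeta y$ with $\zeta^m = 1$ permute the irreducible components of $C_n$ over $\C$ transitively, so these components have a common geometric genus $g_n$. For $f_1, f_2 \in K(x)^*$, we write $f_1 \equiv f_2$ when $f_1/f_2$ is an $m$th power in $K(x)$. The following three statements are Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{cjs}.

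\begin{theorem} \label{relation}
The sequence $(g_n)$ is bounded if and only if
\begin{equation} \label{rel}
\phi^r(x) = \phi^s(x) \psi(x)^m \quad \text{for some $r > s \geq 0$ and some $\psi \in \C(x)$.}
\end{equation}
If it is bounded, then $g_n \leq 1$ for every $n$, and \eqref{rel} can be satisfied with $\psi \in K(x)$ and, at the same time, with $r \leq m$ for $m \geq 3$ and $r \leq 6$ for $m = 2$.
\end{theorem}

Let $e_\phi(z)$ be the local degree of $\phi$ at $z \in \PP^1(\C)$. The \textit{post-critical set} of $\phi$ consists of the points $\phi^n(z)$ with $n \geq 1$ and $e_\phi(z) > 1$. One calls $\phi$ a \textit{Latt\`es map} if $\phi \circ \Theta = \Theta \circ L$ for an affine self-map $L$ of a torus $\C/\Lambda$ and a non-constant holomorphic map $\Theta : \C/\Lambda \to \PP^1(\C)$. The post-critical set of a Latt\`es map is finite, and there is a unique function $\rho : \PP^1(\C) \to \Z$ that equals $1$ off this set and satisfies
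\begin{equation} \label{rho}
\rho(\phi(z)) = e_\phi(z) \rho(z) \quad \text{for all $z$};
\end{equation}
see \cite[Section 4]{milnor}. The values of $\rho$ on the post-critical set form the \textit{signature} of $\phi$.

\begin{theorem} \label{list}
The sequence $(g_n)$ is bounded if and only if we are in one of these cases:
\begin{enumerate}
\item $\phi = cx^j \psi(x)^m$, where $c \in \C^*$, $0 \leq j < m$, and $\psi \in \C(x)$;
\item $m = 4$, and $\phi$ is Latt\`es with signature $(2,4,4)$ and $\rho(0) = \rho(\infty) = 4$;
\item $m = 3$, and $\phi$ is Latt\`es with signature $(3,3,3)$ and $\rho(0) = \rho(\infty) = 3$;
\item $m = 2$, and $\phi$ is Latt\`es with signature $(2,2,2,2)$ and $\rho(0) = \rho(\infty) = 2$;
\item $m = 2$, and for some $B, C \in \C^*$ and non-zero $f, g, h \in \C[x]$, one of $\phi(x)$ and $1/\phi(1/x)$ is given in lowest terms by
\begin{enumerate}
\item $-f^2/((x-C)g^2)$, where $f^2 + C(x-C)g^2 = Cxh^2$; or
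\item $-(x-C)f^2/g^2$, where $(x-C)f^2 + Cg^2 = xh^2$; or
\item $B(x-C)f^2/g^2$, where $B(x-C)f^2 - Cg^2 = -Ch^2$; or
\item $Bx(x-C)f^2/g^2$, where $Bx(x-C)f^2 - Cg^2 = -Ch^2$.
\end{enumerate}
\end{enumerate}
The data $c, \psi$ in case (1), and $B, C, f, g, h$ in case (5), can be chosen over $K$.
\end{theorem}

Here and below, an exponent denotes iteration only when it is attached to $\phi$ or to the operator $T$ of Section \ref{relsec}. Put $\PP^1(K)^m = \{k^m : k \in K\} \cup \{\infty\}$. Since every finitely generated field of characteristic zero embeds in $\C$, the main result of \cite{cjs} may be stated as follows.

\begin{corollary} \label{powers}
Suppose that $K$ is finitely generated and that $O_\phi^+(a) \cap \PP^1(K)^m$ is infinite for some $a \in \PP^1(K)$. Then $\phi$ appears in the list of Theorem \ref{list}, with data over $K$, and \eqref{rel} holds with $\psi \in K(x)$.
\end{corollary}

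We also recover the result of Mordell-Lang type in \cite[Theorem 1.5]{cjs}. Write $\N$ for the non-negative integers, and count a singleton as an arithmetic progression of modulus $0$.

\begin{theorem} \label{ML}
Suppose that $K$ is finitely generated, that $a \in \PP^1(K)$, and that $\lambda$ is conjugate to $x^{\pm m}$ by a M\"obius transformation over $K$. Then
$$I = \{n \in \N : \phi^n(a) \in \lambda(\PP^1(K))\}$$
is a finite union of arithmetic progressions. When $O_\phi^+(a) \cap \lambda(\PP^1(K))$ is infinite, three progressions suffice, with moduli at most $m$ for $m \geq 3$ and at most $6$ for $m = 2$.
\end{theorem}

It was announced in \cite{cjs} that this last $6$ can be lowered to $4$. We prove this in a remark at the end of Section \ref{remaining}.

The original proofs describe the ramification in the backward orbits of $0$ and $\infty$ by means of fourteen diagrams. Outside of case (1), the relation \eqref{rel} is then checked by a separate computation in each of twenty configurations. Two more conceptual approaches have since appeared. Hyde and Zieve \cite[Chapter 5]{hyde} prove the first assertion of Theorem \ref{ML} for general $\lambda$, by confining the branch points of a sequence of covers to one finite set and applying the pigeonhole principle. As reported in \cite{cjs}, their argument gives Theorem \ref{list} when every $C_n$ is irreducible. Pakovich \cite{pakcurves} solves the bounded genus problem over $\C$ with an arbitrary rational function in place of $y^m$, and deduces the first assertion of Theorem \ref{ML} for general $\lambda$ over number fields. His solution is phrased in terms of orbifolds and semiconjugacies. It builds on the genus bounds of \cite{pakzero} and the theory of generalized Latt\`es maps \cite{paklattes}, and treats power, Chebyshev, and Latt\`es maps separately.

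Our proof has a geometric step and an arithmetic step. In the first, we combine the branching of all the curves $C_n$ into one orbifold and show directly that its Euler characteristic is non-negative. This requires only the Riemann-Hurwitz formula, and makes no distinction between reducible and irreducible $C_n$ or between special and general $\phi$. The orbifold has weight $m$ at both $0$ and $\infty$, which leaves very little room for other points. In the second step we regard composition with $\phi$ as an endomorphism of $K(x)^*/K(x)^{*m}$. One differential identity and a little linear algebra then take the place of the twenty computations.

Several of the ideas are borrowed. The use of orbifolds for this problem is due to Pakovich, and Proposition \ref{bounded} is a variant, for cyclic covers, of the finiteness step of Hyde and Zieve. Defining weights by least common multiples along an iteration imitates Thurston's orbifold of a post-critically finite map \cite{dh}. The passage from a flat orbifold to a torus in Section \ref{flat} is classical \cite{dh, milnor}. From \cite{cjs} we take the normalization of the constants in case (5), and the observation (Lemma 8.2 there) that the multiplier of a torus endomorphism, being at most quadratic over $\Q$, gives information modulo $m$th powers.

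Section \ref{genussec} contains the geometric step, and Section \ref{flat} treats the case of Euler characteristic zero. Theorems \ref{list} and \ref{relation} are proved in Sections \ref{listsec} and \ref{relsec}. Corollary \ref{powers} and Theorem \ref{ML} follow in Section \ref{remaining}, which is the only place where Faltings' theorem enters. Section \ref{example} gives an example.

\section{Branch points and the genus of $\phi^n(x) = y^m$} \label{genussec}

For $f \in \C(x)^*$, let $\ord_z f$ be the order of $f$ at $z$. Sums over $z$ run over $\PP^1(\C)$.

\begin{definition}
Given $F \subseteq \C(x)^*$, let $\nu_F(z)$ be the least positive integer $k$ such that $m \mid k \ord_z f$ for all $f \in F$. Put
$$S(F) = \{z : \nu_F(z) > 1\} \qquad \text{and} \qquad \chi(F) = 2 - \sum_z \left(1 - \frac{1}{\nu_F(z)}\right) \in [-\infty, 2].$$
When $F = \{f\}$ we omit the braces. When $F = \{\phi^n : n \geq 0\}$ we write simply $\nu$, $S$, and $\chi$.
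\end{definition}

Thus $\nu_F(z)$ divides $m$ and is the least common multiple of the $\nu_f(z)$ with $f \in F$, while $S(F)$ is the union of the $S(f)$. Because $\phi^0 = x$, we have $\nu(0) = \nu(\infty) = m$. Each point of $S(F)$ contributes between $1/2$ and $1$ to the sum, so
\begin{equation} \label{count}
2 - \#S(F) \leq \chi(F) \leq 2 - \tfrac{1}{2}\#S(F).
\end{equation}

In a local coordinate $\tau$ at $z$, the function $f$ is $\tau^{\ord_z f}$ times an $m$th power. Hence on the normalization of the curve $y^m = f(x)$, the map $x$ has local degree $\nu_f(z)$ at every point above $z$. If $m_n$ denotes the degree of $x$ on a component of $C_n$, then Riemann-Hurwitz gives
\begin{equation} \label{genus}
2 - 2g_n = m_n \, \chi(\phi^n), \qquad 1 \leq m_n \leq m.
\end{equation}

The next lemma is the standard Riemann-Hurwitz inequality for orbifolds (see \cite[Proposition 3.2]{paksemi}) in our notation.

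\begin{lemma} \label{RH}
Let $\theta \in \C(x)$ have degree $D \geq 1$. Suppose that $S(F)$ and $S(F')$ are finite, and that $f \circ \theta \in F'$ for all $f \in F$. Then
\begin{equation} \label{divides}
\nu_F(\theta(z)) \mid e_\theta(z) \nu_{F'}(z) \quad \text{for all $z$},
\end{equation}
and $\chi(F') \leq D\chi(F)$. If $\chi(F') = D\chi(F)$, then the two sides of \eqref{divides} are equal for all $z$.
\end{lemma}

\begin{proof}
The identity $\ord_z(f \circ \theta) = e_\theta(z) \ord_{\theta(z)} f$ gives \eqref{divides}. The local degrees in each fiber of $\theta$ add up to $D$, and $2D = 2 + \sum_z (e_\theta(z) - 1)$. Therefore
$$D\chi(F) = 2D - \sum_z e_\theta(z)\left(1 - \frac{1}{\nu_F(\theta(z))}\right) = 2 - \sum_z \left(1 - \frac{e_\theta(z)}{\nu_F(\theta(z))}\right).$$
Now compare with $\chi(F')$ term by term, using \eqref{divides}.
\end{proof}

\begin{proposition} \label{bounded}
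The following are equivalent: (i) $(g_n)$ is bounded; (ii) $\chi \geq 0$; (iii) $S$ is finite. When they hold, $g_n \leq 1$ for all $n$.
\end{proposition}

\begin{proof}
By \eqref{count} and \eqref{genus}, (i) holds if and only if there is an $N$ with $\#S(\phi^n) \leq N$ for all $n$. So (iii) implies (i), and by \eqref{count}, (ii) implies (iii).

Assume (i). Apply Lemma \ref{RH} to $\theta = \phi^n$ and the sets $F_k = \{\phi^0, \ldots, \phi^{k-1}\}$ and $F' = \{\phi^n, \ldots, \phi^{n+k-1}\}$. Since $\#S(F') \leq kN$, we obtain
$$d^n \chi(F_k) \geq \chi(F') \geq 2 - kN.$$
Letting $n \to \infty$ with $k$ fixed shows that $\chi(F_k) \geq 0$. As $k \to \infty$, the functions $\nu_{F_k}$ increase pointwise to $\nu$, and so $\chi \geq 0$. This proves (ii). Finally, $\chi(\phi^n) \geq \chi \geq 0$, so \eqref{genus} gives $g_n \leq 1$.
\end{proof}

\begin{corollary} \label{types}
If $(g_n)$ is bounded, then $\phi$ has one of three types:
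\begin{enumerate}
\item[(I)] $S = \{0, \infty\}$;
\item[(II)] $\chi = 0$, and the values of $\nu$ on $S$ are $(2,4,4)$ with $m = 4$, or $(3,3,3)$ with $m = 3$, or $(2,2,2,2)$ with $m = 2$;
\item[(III)] $m = 2$ and $\#S = 3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\nu(0) = \nu(\infty) = m$, the inequality $\chi \geq 0$ says that
$$\sum_{z \neq 0, \infty} \left(1 - \frac{1}{\nu(z)}\right) \leq \frac{2}{m}.$$
Every non-zero term is at least $1/2$, so there is none if $m \geq 5$. Recall that $\nu(z) \mid m$. For $m = 4$ there is room only for one term $1/2$, for $m = 3$ only for one term $2/3$, and for $m = 2$ only for one or two terms $1/2$.
\end{proof}

None of $\nu$, $S$, and $\chi$ depends on $K$. The field of definition enters through the following lemma.

\begin{lemma} \label{field}
\leavevmode
\begin{enumerate}
\item[(a)] If $f_1, f_2 \in K(x)^*$ have the same order modulo $m$ at each $z \in \C$, then $f_1 \equiv cf_2$ for some $c \in K^*$.
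\item[(b)] If $S$ is finite and $k > 1$, then the product of $x - z$ over all $z \in \C$ with $\nu(z) = k$ lies in $K[x]$. In particular, if $S$ consists of three points $0, \infty, C$, then $C \in K^*$.
\item[(c)] The following are equivalent: $\phi$ has type (I); $S(\phi) \subseteq \{0, \infty\}$; $\phi \equiv cx^j$ for some $c \in K^*$ and $0 \leq j < m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f \in K(x)^*$ as a constant times a product of powers of monic irreducibles in $K[x]$. These have simple roots, so $\ord_z f$ is the exponent of the minimal polynomial of $z$ over $K$, and is zero if $z$ is transcendental over $K$. This gives (a), and on taking $f = \phi^n$ it gives (b). In (c), the first condition implies the second, and the second implies the third by (a). The third implies that $\phi^n \equiv c_n x^{j^n}$ with $c_n \in K^*$ for all $n \geq 1$, and hence implies the first.
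\end{proof}

\section{Maps with $\chi = 0$} \label{flat}

In this section $\phi$ has type (II). Lemma \ref{RH}, with $\theta = \phi$ and $F = F' = \{\phi^n : n \geq 0\}$, gives
\begin{equation} \label{covering}
\nu(\phi(z)) = e_\phi(z) \nu(z) \quad \text{for all $z$}.
\end{equation}
Define
$$R(x) = \prod_{z \in S \setminus \{\infty\}} (x - z)^{m - m/\nu(z)}.$$
Then $R \in K[x]$ by Lemma \ref{field}(b), and $\deg R = m + 1$ because $\chi = 0$ and $\nu(\infty) = m$.

\begin{proposition} \label{lattes}
The map $\phi$ is Latt\`es, with post-critical set $S$ and $\rho = \nu$. Moreover, there is $\gamma \in K^*$ such that
\begin{equation} \label{ode}
\phi'(x)^m R(x) = \gamma R(\phi(x)) \qquad \text{and} \qquad \gamma^2 \in K^{*m}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the $m$-fold differential $\omega = (dx)^m/R(x)$. At every $z$, including $\infty$, it satisfies
$$m + \ord_z \omega = m/\nu(z).$$
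Pulling back an $m$-fold differential by a map of local degree $e$ multiplies the quantity $m + \ord$ by $e$. By \eqref{covering}, $\phi^*\omega$ and $\omega$ therefore have the same divisor, so $\phi^*\omega = \gamma\omega$ for a constant $\gamma \neq 0$. This is the identity in \eqref{ode}, and it shows that $\gamma \in K^*$.

Let $E$ be the compact Riemann surface of $y^m = R(x)$. The map $x : E \to \PP^1(\C)$ has local degree $\nu_R(z) = \nu(z)$ above $z$. It is totally ramified above $0$, so $E$ is connected. By the same rule for pullbacks, $(dx/y)^m = x^*\omega$ has no zeros or poles. Hence $E$ has genus one, and we may identify it with a torus $\C/\Lambda$, with coordinate $\tau$, in such a way that $dx/y = d\tau$.

Choose $\alpha \in \C$ with $\alpha^m = \gamma$. By the identity in \eqref{ode},
$$L(x,y) = \bigl(\phi(x), \, \phi'(x)y/\alpha\bigr)$$
defines a holomorphic self-map of $E$, and $L^*(dx/y) = \alpha \, dx/y$. Thus $L(\tau) = \alpha\tau + \beta$ for some $\beta$, and $\alpha\Lambda \subseteq \Lambda$. Since $\phi \circ x = x \circ L$, the map $\phi$ is Latt\`es. Since $\alpha$ is an eigenvalue of a $2 \times 2$ integer matrix, $[K(\alpha) : K] \leq 2$. Taking the norm of $\alpha^m = \gamma$ down to $K$ shows that $\gamma$ or $\gamma^2$ lies in $K^{*m}$, and in either case $\gamma^2$ does.

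By \eqref{covering}, $S$ contains the critical values of $\phi$ and $\phi(S) \subseteq S$, so $S$ contains the post-critical set. If some $z \in S$ were not post-critical, it would have $d^n$ distinct preimages under $\phi^n$ for every $n$. By \eqref{covering} these would all lie in the finite set $S$, which is impossible. So $S$ is the post-critical set, and $\rho = \nu$.
\end{proof}

\section{Proof of Theorem \ref{list}} \label{listsec}

Replacing $\phi$ by its conjugate $1/\phi(1/x)$ replaces $\nu(z)$ by $\nu(1/z)$. It therefore preserves the type of $\phi$, and exchanges the roles of $0$ and $\infty$.

\begin{proof}[Proof of Theorem \ref{list}]
We first check that $S$ is finite for each map in the list, so that $(g_n)$ is bounded by Proposition \ref{bounded}. In case (1), $\phi$ has type (I) by Lemma \ref{field}(c), applied over $\C$. In cases (2)--(4), \eqref{rho} shows that a zero or pole of $\phi^n$ outside the post-critical set has multiplicity $m$, so $S$ lies in the post-critical set. In case (5), after conjugating if necessary, both $\phi$ and $\phi - C$ lie in the subgroup of $\C(x)^*$ generated by $x$, $x - C$, and the squares. This subgroup is then stable under composition with $\phi$ on the right, so it contains every $\phi^n$. As $\ord_C \phi$ is odd, $S = \{0, \infty, C\}$ and $\phi$ has type (III).

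Conversely, suppose that $(g_n)$ is bounded, and apply Corollary \ref{types}. Type (I) gives case (1), with data over $K$, by Lemma \ref{field}(c). Type (II) gives cases (2)--(4) by Proposition \ref{lattes}. It remains to show that type (III) gives case (5) with data over $K$.

So let $m = 2$ and $S = \{0, \infty, C\}$, where $C \in K^*$ by Lemma \ref{field}(b). For $w \in S$, let $A_w$ be the set of $z \in \phi^{-1}(w)$ with $e_\phi(z)$ odd. By \eqref{divides} the $A_w$ are subsets of $S$. They are disjoint, and each $\#A_w$ has the parity of $d$. Moreover $C \in A_0 \cup A_\infty$, by Lemma \ref{field}(c). If $d$ is odd, all three sets must be singletons. If $d$ is even, the one containing $C$ has two elements and the others are empty. Up to exchanging $0$ and $\infty$, the possibilities are those in the middle of this table:
$$
\begin{array}{c|ccc|cc}
 & A_0 & A_\infty & A_C & B & b \\ \hline
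\text{(5a)} & \{\infty\} & \{C\} & \{0\} & -1 & -C \\
\text{(5b)} & \{C\} & \{\infty\} & \{0\} & -1 & -1 \\
\text{(5c)} & \{C, \infty\} & \emptyset & \emptyset & & -C \\
\text{(5d)} & \{C, 0\} & \emptyset & \emptyset & & -C
\end{array}
$$

Let $P_w$ be the product of $x - z$ over $z \in A_w \setminus \{\infty\}$. Write $\phi = p/q$ with $p, q \in K[x]$ coprime and $q$ monic. The roots of $p$, $q$, and $p - Cq$ are the finite preimages of $0$, $\infty$, and $C$, with multiplicity. Unique factorization in $K[x]$ thus gives $p = BP_0f^2$, $q = P_\infty g^2$, and
\begin{equation} \label{conic}
BP_0f^2 - CP_\infty g^2 = bP_Ch^2,
\end{equation}
with $B, b \in K^*$ and non-zero $f, g, h \in K[x]$. The three terms of \eqref{conic} are pairwise coprime, so where one vanishes the other two do not. Setting $x = 0$ in the first two rows, and then $x = C$ in all four, shows that $B$ and $b$ have the tabulated values up to squares in $K^*$. After these squares are absorbed into $f$ and $h$, the fraction $p/q$ and the identity \eqref{conic} are those of (5a)--(5d).
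\end{proof}

\section{Proof of Theorem \ref{relation}} \label{relsec}

We work in the group $G = K(x)^*/K(x)^{*m}$, with the endomorphism $Tf = f \circ \phi$. The class of $\phi^n$ is $T^nx$. Let $H$ be the subgroup of $G$ generated by $K^*$ and, if $\phi$ has type (II), by $R$. Constants are fixed by $T$, and \eqref{ode} says that $TR = \gamma^{-1}R$ and $\gamma^2 = 1$ in $G$. Hence
\begin{equation} \label{onH}
\text{$T(H) \subseteq H$, and $T^2$ is the identity on $H$.}
\end{equation}
In type (I), $T$ itself is the identity on $H$. The same is true in type (II) with $m = 3$, since then $\gamma = \gamma^3/\gamma^2 = 1$ in $G$.

\begin{proposition} \label{iterates}
Suppose that $(g_n)$ is bounded.
\begin{enumerate}
\item[(a)] If $\phi$ has type (I), or if $m = 3$, then $\phi^r \equiv \phi^s$ for some $0 \leq s < r \leq m$.
\item[(b)] If $\phi$ has type (II) and $m = 4$, then $\phi^3 \equiv \phi$.
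\item[(c)] If $m = 2$, then $\phi^r \equiv \phi^s$ for some $(r,s) \in \{(4,2), (5,1), (6,0)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $Tx = ux^j$ for some $u \in H$ and $j \in \Z$. In type (I) this is Lemma \ref{field}(c). In type (II) with $m = 3$, write $S = \{0, \infty, C\}$; then $\phi \equiv cx^i(x-C)^k$ by Lemma \ref{field}(a), and $x - C \equiv R^2/x$. Now put $w = Tx/x = ux^{j-1}$. Since $Tu = u$, we get $Tw = u(ux^j)^{j-1} = w^j$. So $T$ maps the coset $x\langle w \rangle$ to itself. This coset has at most $m$ elements, so two of $x, Tx, \ldots, T^mx$ coincide.

(b) Here $S = \{0, \infty, C\}$ with $\nu(C) = 2$, and $R = x^3(x-C)^2$. By \eqref{covering} we have $\nu(\phi(0)) = 4e_\phi(0)$, which forces $\phi(0) \in \{0, \infty\}$ and $e_\phi(0) = 1$. Thus $\ord_0 \phi = \pm 1$. Also $\ord_C \phi$ is even, and is not divisible by $4$ by Lemma \ref{field}(c). Hence $\phi \equiv cR^{\mp 1}$ by Lemma \ref{field}(a). So $Tx \in H$, and \eqref{onH} gives $T^3x = Tx$.

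(c) Let $W \subseteq G$ consist of the classes having even order at each point outside $S$. Then $W$ contains $x$ and $H$, and $T(W) \subseteq W$ by \eqref{divides}. By Lemma \ref{field}(a), an element of $W$ is determined up to a constant by the set of points where its order is odd, which is a subset of $S$ of even size. If $\#S \leq 3$ there are at most four such subsets. If $\#S = 4$ there are eight, but then $S$ itself corresponds to $R \in H$. In both cases $W/H$ is a vector space over $\mathbb{F}_2$ of dimension at most two.

By the Cayley-Hamilton theorem, there is a monic quadratic $Q \in \mathbb{F}_2[t]$ such that $Q(T)$ maps $W$ into $H$. By \eqref{onH}, the endomorphism $(T^2 - 1)Q(T)$ kills $W$. In $\mathbb{F}_2[t]$,
$$
(t^2 - 1)Q(t) \quad \text{divides} \quad
\begin{cases}
t^4 - t^2 & \text{if $Q = t^2$,} \\
t^5 - t & \text{if $Q = t^2 + t$ or $Q = t^2 + 1$,} \\
t^6 - 1 & \text{if $Q = t^2 + t + 1$.}
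\end{cases}
$$
Accordingly $T^4x = T^2x$, or $T^5x = Tx$, or $T^6x = x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relation}]
If \eqref{rel} holds, then composing with $\phi^n$ gives $S(\phi^{n+r}) = S(\phi^{n+s})$ for all $n \geq 0$. So $S = \bigcup_{n < r} S(\phi^n)$ is finite, and $(g_n)$ is bounded by Proposition \ref{bounded}. Conversely, if $(g_n)$ is bounded, then $g_n \leq 1$ by the same proposition. By Corollary \ref{types}, one of the parts of Proposition \ref{iterates} applies, and it gives \eqref{rel} with $\psi \in K(x)$ and the stated bound on $r$.
\end{proof}

\section{Proofs of remaining results} \label{remaining}

In this section $K$ is finitely generated and $a_n = \phi^n(a)$. We use Faltings' theorem in the following form \cite[Theorem 3, p.~205]{faltings}: a geometrically irreducible curve over $K$ of geometric genus at least two has only finitely many $K$-points.

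\begin{proof}[Proof of Corollary \ref{powers}]
The orbit is infinite, so the $a_i$ are distinct. Fix $n \geq 1$. There are infinitely many $i \geq n$ with $a_i \in K^{*m}$ and $a_{i-n} \neq \infty$, and each gives a $K$-point of $C_n$ with $x = a_{i-n}$. Some component of $C_n$ contains infinitely many of these points. It is their Zariski closure, so it is defined over $K$, and Faltings' theorem gives $g_n \leq 1$. Now apply Theorems \ref{relation} and \ref{list}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ML}]
After a change of coordinate over $K$, we may assume that $\lambda(\PP^1(K)) = \PP^1(K)^m$. If the orbit is finite, then $I$ is eventually periodic. If the orbit is infinite but meets $\PP^1(K)^m$ in a finite set, then $I$ is finite. So assume that the intersection is infinite. Then the $a_n$ are distinct, they avoid every finite set that $\phi$ maps to itself, and $(g_n)$ is bounded by the previous proof. Since $x \mapsto 1/x$ preserves $\PP^1(K)^m$, in type (III) we may assume that $\phi$ itself has one of the forms (5a)--(5d) over $K$. Evaluation at $a$ shows that
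\begin{equation} \label{evaluate}
\text{if $\phi^k \equiv \phi^\ell$ and $a_k, a_\ell \notin \{0, \infty\}$, then $k \in I$ if and only if $\ell \in I$.}
\end{equation}

\smallskip
\noindent \textbf{Case 1: $\phi$ has type (I) with $j = 0$, or has form (5c).} Then $\phi^2 \equiv c$ for some $c \in K^*$; for (5c) we have $\phi^2 \equiv B(\phi - C) \equiv -BC$. Hence $\phi^n \equiv c$ for all $n \geq 2$. Some such $n$ has $a_n \in K^{*m}$, so $c \in K^{*m}$. Thus $I$ is the union of $2 + \N$ and at most two singletons.

\smallskip
\noindent \textbf{Case 2: $\phi \equiv cx^j$ with $0 < j < m$.} Then $\phi$ maps $\{0, \infty\}$ to itself, so the orbit avoids this set. The classes of the $a_n$ in $K^*/K^{*m}$ form an orbit of the map $u \mapsto cu^j$, and $I$ is the set of times at which this orbit equals $1$. As $I$ is infinite, $1$ is periodic. Its cycle lies in the group generated by $c$, so it has length $M \leq m$. Hence $I = \min I + M\N$.

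\smallskip
\noindent \textbf{Case 3: $\phi$ has type (II), or has form (5a) or (5b).} Then $\phi(S) \subseteq S$, so the orbit avoids $0$ and $\infty$. Take $r$ and $s$ from Proposition \ref{iterates}. By \eqref{evaluate}, whether $n \geq s$ belongs to $I$ depends only on $n$ modulo $r - s$. If $r \leq 3$, which is so whenever $m \geq 3$, then $I$ is a union of at most $r$ progressions of modulus $0$ or $r - s$. If $m = 2$, then $r - s = 2k$ with $s + k = 3$. Each of the $k$ sets $i + k\N$ with $s \leq i < s + k$ meets $I$ in the empty set or in one progression of modulus $k$ or $2k$. At most $s$ singletons remain, so three progressions suffice.

\smallskip
\noindent \textbf{Case 4: $\phi$ has form (5d).} Then $\phi^2 \equiv B\phi \cdot (\phi - C) \equiv -BC\phi$, so $\phi^3 \equiv \phi$. The orbit avoids the fixed point $0$. The set $Z = \{n : a_n = \infty\}$ has at most one element and lies in $I$. By \eqref{evaluate}, each of $1 + 2\N$ and $2 + 2\N$ either lies in $I$ or meets $I$ only within $Z$. Let $J$ be the union of those that lie in $I$. Then $J$ is one progression of modulus $1$ or $2$, and $J \subseteq I \subseteq J \cup \{0\} \cup Z$.
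\end{proof}

\begin{remark}
In Proposition \ref{iterates}(c), the pair $(6,0)$ can be replaced by $(3,0)$. Consequently, for $m = 2$ one may take $r \leq 5$ in Theorem \ref{relation} and moduli at most $4$ in Theorem \ref{ML}.

To see this, let $Q = t^2 + t + 1$. If $T$ is the identity on $H$, then $(T-1)Q(T) = T^3 - 1$ kills $W$, as required. Otherwise $\phi$ has type (II) and $\gamma$ is not a square in $K$. In the notation of Section \ref{flat}, $t^2 - \gamma$ is then the minimal polynomial of $\alpha$ over $K$. It must equal the characteristic polynomial of $\alpha$ on $\Lambda$, so $\gamma \in \Z$. Place the origin of $E$ above a point of $S$. The involution $y \mapsto -y$ becomes $\tau \mapsto -\tau$, which identifies $S$ with the $2$-torsion subgroup of $E$. There $\phi^2$ acts as $\tau \mapsto \gamma\tau + \beta'$, a constant map or a translation, so $\phi^4$ is constant or the identity on $S$. By \eqref{covering} we have $e_\phi = 1$ on $S$, so $T$ acts on the even subsets of $S$ by taking inverse images under $\phi|_S$. Hence $T^4$ is $0$ or $1$ on the non-zero space $W/H$. But $Q(T) = 0$ on this space, which gives $T = T^4$ there. Since neither $0$ nor $1$ is a root of $Q$, this is a contradiction.
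\end{remark}

\section{An example} \label{example}

The constant $\gamma$ in \eqref{ode} need not itself be an $m$th power. Take $K = \Q$, $m = 4$, and
$$\phi(x) = -\frac{(x-1)^2}{4x}, \qquad \text{so that} \qquad \phi(x) - 1 = -\frac{(x+1)^2}{4x}.$$
Here $S = \{0, \infty, 1\}$ and $R = x^3(x-1)^2$, and
$$\phi'(x)^4 R(x) = \frac{(x-1)^6(x+1)^4}{256x^5} = -4R(\phi(x)).$$
Thus $\gamma = -4 = (1+i)^4$, which is not a fourth power in $\Q$, although $\gamma^2 = 2^4$ is. We find that $\phi \equiv -R/4$, $\phi^2 \equiv R$, and $\phi^3 \equiv \phi$. So \eqref{rel} holds with $(r,s) = (2,1)$ over $\Q(i)$, while over $\Q$ the first relation has $(r,s) = (3,1)$.

\end{document}
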